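\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title{Simons' gap theorem for minimal hypersurfaces in compact symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper has two aims: to extend Simons' gap theorem from the sphere to all irreducible symmetric spaces of compact type, and to find the exact gap in the Cayley plane and in the orthogonal groups. Let $M$ be such a space, not of constant curvature, with Ricci curvature $\lambda$ and maximal sectional curvature $\kappa$. We prove that on every closed minimal hypersurface immersed in $M$ the average of $|A|^2$ is at least $\lambda-16\kappa$. The coefficient of $\lambda$ is optimal, and the error term depends on neither the dimension nor the rank.

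In the Cayley plane, the case left out of Lawson's 1970 theorem on spaces of rank one, we show that the average is at least $8$, with equality only for the minimal geodesic sphere. In $SO(n)$, $n\geq12$, it is at least $\lambda$, with equality only for the hypersurface $g_{11}=0$, up to translations and coverings.
\end{abstract}

\section{Introduction}

A basic rigidity property of minimal hypersurfaces of the sphere is that their shape operator $A$ cannot be small unless it vanishes. This was found by Simons \cite{Si}, and the limiting case was settled by Chern, do Carmo and Kobayashi \cite{CCK} and by Lawson \cite{La1}:

\bigskip

\noindent Theorem (Simons, Chern--do Carmo--Kobayashi, Lawson)

\medskip

\noindent\emph{A closed minimal hypersurface of $\mathbb{S}^{n+1}$ with $|A|^2\leq n$ is totally geodesic or covers a Clifford hypersurface.}

\medskip

\noindent{\small Sketch of the proof: Integrating Simons' identity $\frac12\Delta|A|^2=|\nabla A|^2+(n-|A|^2)|A|^2$ shows that $A$ is parallel. Hence either $A=0$, or the hypersurface is locally a product of two round spheres.}

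\bigskip

The constant $n$ is the Ricci curvature of the ambient space, and one is led to ask for the size of the gap in the other compact symmetric spaces. Lawson \cite{La2} answered this for $\mathbb{CP}^n$ and $\mathbb{HP}^n$. With sectional curvature in $[1,4]$, the optimal constants are $2n-2$ and $4n-4$. His proof lifts the hypersurface to a sphere by the Hopf fibration, so it applies neither to the Cayley plane nor to spaces of higher rank.

\bigskip

Simons' identity can be written in any ambient space, but it then contains curvature terms of both signs. The gap theorems obtained from it, such as those of Hineva and Belchev \cite{HB} and of Xu \cite{Xu}, assume that the sectional curvature is positive and suitably pinched, which never happens in higher rank. In K\"ahler manifolds there is another tool: Yano's integral formula \cite{Ya} applied to the vector field $JN$, where $N$ is the unit normal. It was used by Okumura \cite{Ok} in $\mathbb{CP}^n$. Its equality case is that of an isometric Reeb flow, studied in Hermitian symmetric spaces by Berndt and Suh \cite{BS}. For the other families, to our knowledge, not even the order of magnitude of the gap had been determined.

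\bigskip

In the present paper we prove that Simons' constant is still valid, up to a bounded error, in all these spaces. Let $M$ be an irreducible symmetric space of compact type and nonconstant curvature, with Ricci curvature $\lambda$ and maximal sectional curvature $\kappa$. Then every closed minimal hypersurface $\Sigma$ immersed in $M$ satisfies
\[
\frac1{\operatorname{vol}\Sigma}\int_\Sigma|A|^2\geq\lambda-16\kappa
\]
(Theorem \ref{general}). The ratio $\lambda/\kappa$ tends to infinity with the dimension, so $\lambda$ is the main term. In the finitely many spaces with $\lambda\leq16\kappa$ we still obtain a positive lower bound (Corollary \ref{first}).

\bigskip

In two cases we find the exact constant and the extremal hypersurfaces. In the Cayley plane the constant is $8$, attained only by the minimal geodesic sphere (Theorem \ref{cayley}). This completes Lawson's theorem in rank one. In $SO(n)$ with $n\geq12$ the constant is exactly $\lambda$, as in Simons' theorem, and it is attained only by the zero set of a matrix entry (Theorem \ref{orth}). In both spaces this also gives the sharp bound for the first eigenvalue of the Jacobi operator (Corollary \ref{jacobi}), which in the sphere is due to Simons \cite{Si} and Perdomo \cite{Pe1}.

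\bigskip

Two comments are in order. First, our results bound the average of $|A|^2$, and not only its maximum. For immersed hypersurfaces of the sphere such a bound is false, even if the equator is excluded \cite{Pe2}. Secondly, we do not use Simons' identity. We sum Yano's formula over an ideal of the holonomy algebra. The idea of contracting a Bochner formula with a parallel tensor of curvature type comes from the vanishing theorems of Matsushima \cite{Ma} and of Mok, Siu and Yeung \cite{MSY}. When $M$ is Hermitian our argument is just Yano's formula, and we claim no novelty in that case.

\bigskip

The paper is arranged in the following way. In Section \ref{formula} we prove the integral formula. In Section \ref{gap} we combine it with estimates for the Casimir operator to obtain the general gap theorem. Finally, in Section \ref{sharp}, we treat the Cayley plane and the orthogonal groups.

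\section{\label{formula}An integral formula for minimal hypersurfaces of a symmetric space}

Throughout the text $M$ is an irreducible symmetric space of compact type, with tangent space $T$, and $\Sigma$ is a closed connected minimal hypersurface immersed in $M$. We denote by $N$ a local unit normal and by $\av f$ the average of a function $f$ over $\Sigma$. We put $AX=\overline\nabla_XN$ for tangent $X$, and $AN=0$. Thus $A$ is a traceless symmetric endomorphism of $T$. Endomorphisms carry the norm $|S|^2=\tr S^tS$.

\subsection{Preliminaries}

Our sign convention is that $K(X,Y)=R(X,Y,X,Y)$ is the sectional curvature when $X,Y$ are orthonormal. The curvature operator acts on skew-symmetric endomorphisms by
\[
\langle\mathcal R(E)Z,W\rangle=\tfrac12\sum_iR(e_i,Ee_i,Z,W),
\]
where $\{e_i\}$ is an orthonormal basis of $T$. It is parallel and nonnegative, and its image is the holonomy algebra $\mathfrak k$, which is the isotropy algebra \cite{He}. Choose an orthogonal basis $\{E_a\}$ of $\mathfrak k$ with $\mathcal R(E_a)=\mu_aE_a$ and $|E_a|^2=2\mu_a$. Then
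\begin{equation}\label{curv}
R(X,Y,Z,W)=\sum_a\langle E_aX,Y\rangle\langle E_aZ,W\rangle .
\end{equation}
In particular $\sum_a|E_aX|^2=\lambda|X|^2$. The symmetric operator $R_N$ defined by $\langle R_NX,X\rangle=K(N,X)$ equals $\sum_aE_aN\otimes E_aN$.

Let $\h\neq0$ be a parallel subbundle of $\mathfrak k$ on which $\mathcal R$ is multiplication by $\mu$, and choose the $E_a$ adapted to $\h$. We write $\sum_\h$ for the sum over those $E_a$ that lie in $\h$. The tensor $\sum_\h E_a\otimes E_a$ is parallel. By irreducibility and (\ref{curv}),
\begin{equation}\label{casimir}
\sum_\h|E_aX|^2=c|X|^2,\qquad c=\frac{2\mu\dim\h}{\dim M},\qquad \sum_\h|AE_aN|^2\leq\kappa|A|^2 .
\end{equation}

Put $\xi_a=E_aN$, which is tangent to $\Sigma$. Let $\pi$ be the orthogonal projection onto $T\Sigma$ and put $C_a=\pi[E_a,A]\pi$. Since $[E_a,A]$ is symmetric and maps $N$ to $-A\xi_a$, we have
\begin{equation}\label{comm}
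C_a=[E_a,A]+N\otimes A\xi_a+A\xi_a\otimes N,\qquad |C_a|^2=|[E_a,A]|^2-2|A\xi_a|^2 .
\end{equation}

\subsection{The holonomy algebra and the length of $A$}

\begin{proposition}\label{identity}
With the above notation,
\begin{equation}\label{main}
\av\Big(c|A|^2-\tfrac12\sum_\h|C_a|^2\Big)=\mu c-\av\sum_\h K(N,\xi_a)\geq c(\mu-\kappa).
\end{equation}
\end{proposition}

\begin{proof}
The field $Z=\sum_\h E_aAE_aN$ does not depend on the sign of $N$ or on the choice of the $E_a$, so it is defined along all of $\Sigma$. Since $\Sigma$ is minimal, the function $\operatorname{div}_\Sigma Z=\sum_i\langle\overline\nabla_{e_i}Z,e_i\rangle$ has zero average. Here $\{e_i\}$ is an orthonormal basis of $T\Sigma$.

In computing this function we may treat the $E_a$ as parallel. Fix $E=E_a$ and $\xi=\xi_a$. We have $\overline\nabla_X\xi=EAX$ and $(\overline\nabla_XA)\xi=(\nabla_XA)\xi-\langle AX,A\xi\rangle N$. Hence the contribution of $E$ is
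\[
\sum_i\langle E(\nabla_{e_i}A)\xi,e_i\rangle-|A\xi|^2+\tr(EAEA).
\]
The Codazzi equation reads $\langle(\nabla_XA)Y-(\nabla_YA)X,\xi\rangle=R(X,Y,\xi,N)$. As $E$ is skew-symmetric, the first term is therefore
\begin{align}
-\tfrac12\sum_{i,j}\langle Ee_i,e_j\rangle R(e_i,e_j,\xi,N)
&=-\langle\mathcal R(E)\xi,N\rangle+R(N,\xi,\xi,N)\nonumber\\
&=\mu|\xi|^2-K(N,\xi).\label{codazzi}
\end{align}
Next, $\frac12|[E,A]|^2=\tr(EAEA)+|EA|^2$. By (\ref{comm}) the other two terms add up to $\frac12|C_a|^2-|EA|^2$. Summing over $\h$ and using (\ref{casimir}) gives the equality in (\ref{main}). The inequality follows from $K(N,\xi_a)\leq\kappa|\xi_a|^2$.
\end{proof}

If $\mathfrak k$ is simple we can take $\h=\mathfrak k$. Then $c=\lambda$, and (\ref{main}) becomes
\begin{equation}\label{simple}
\av\Big(\lambda|A|^2-\tfrac12\sum_a|[E_a,A]|^2+\tr(R_NA^2)\Big)=\mu\lambda-\av\tr R_N^2 .
\end{equation}

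\begin{corollary}\label{first}
We have $\av|A|^2\geq\mu-\kappa$ for every eigenvalue $\mu>0$ of $\mathcal R$. If $M$ does not have constant curvature, then $\av|A|^2$ is bounded below by a positive constant depending only on $M$.
\end{corollary}

\begin{proof}
The first claim is (\ref{main}) for an eigenspace. For the second, add the identities (\ref{main}) for all positive eigenvalues. By (\ref{codazzi}) and (\ref{curv}),
\[
\lambda\av|A|^2\geq\tfrac12\av\sum_{i,j,l}R(e_i,e_j,e_l,N)^2 .
\]
The last sum is a continuous function on the unit tangent bundle of $M$. If it vanished at some $N$, then $N^\perp$ would be a Lie triple system, and $M$ would contain a totally geodesic hypersurface. This happens only in constant curvature \cite{CN}.
\end{proof}

\section{\label{gap}The gap in irreducible symmetric spaces}

In most of the classical spaces Corollary \ref{first} gives only about half of $\lambda$. The other half comes from the commutators in (\ref{main}). In this section we assume that $M$ is simply connected. This is no restriction, since $\Sigma$ can be lifted to the compact universal cover. We write
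\[
x=\av|A|^2 .
\]

If $\h$ is simple, then $\sum_\h|[E_a,S]|^2$ is the quadratic form of the Casimir operator of $\h$ on $\operatorname{End}T$, normalized to have eigenvalue $c$ on $T$. Up to normalization, the Casimir eigenvalue of the irreducible representation with highest weight $w$ is $\langle w,w+2\rho\rangle$, where $2\rho$ is the sum of the positive roots. It increases with $w$ in the dominance order. If $V$ denotes the standard representation, we have the following values:
\begin{equation}\label{table}
\begin{array}{c|ccc}
&V&\text{traceless part of }\Lambda^2V&\text{traceless part of }S^2V\\ \hline
\mathfrak{so}(n)&n-1&2n-4&2n\\
\mathfrak{sp}(n)&2n+1&4n&4n+4
\end{array}
\end{equation}
For $\mathfrak{so}(n)$ with $n\geq9$ and for $\mathfrak{sp}(n)$ with $n\geq2$, the nonzero highest weights in $V^{\otimes2}$ and $V^{\otimes4}$ are partitions of $2$ or $4$. So the middle column gives the least nonzero eigenvalue on these tensor powers. For $\mathfrak{su}(n)$, the adjoint representation has the least nonzero eigenvalue among the representations with weights in the root lattice.

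The values of $\lambda/\kappa$ quoted below follow from the tables of restricted roots and multiplicities in \cite{He}. Indeed, $\kappa=\max|\alpha|^2$ and $\lambda=\sum_{\alpha>0}m_\alpha|\alpha|^2/\operatorname{rank}M$.

\subsection{Classical spaces with simple isotropy algebra}

\begin{proposition}\label{groups}
Let $M$ be one of $Spin(n)$, $SU(n)$, $Sp(n)$, $SU(n)/SO(n)$ and $SU(2n)/Sp(n)$, with $n\geq9$. Then $x\geq\lambda-7\kappa$.
\end{proposition}

\begin{proof}
By irreducibility, the only symmetric endomorphisms that commute with $\mathfrak k$ are the scalars. As $A$ is traceless, $\frac12\sum_a|[E_a,A]|^2\geq\gamma|A|^2$, where $2\gamma$ is any lower bound for the nonzero Casimir eigenvalues on $\operatorname{End}T$.

For the three groups, $T$ is the adjoint representation. In the last two cases it is the traceless part of $S^2V$ and of $\Lambda^2V$, respectively. From (\ref{casimir}) and the discussion of (\ref{table}) we obtain
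\[
\begin{array}{c|ccccc}
&Spin(n)&SU(n)&Sp(n)&SU(n)/SO(n)&SU(2n)/Sp(n)\\ \hline
\lambda/\kappa&n-2&n&n+1&n/2&2n\\[2pt]
\mu/\lambda&\frac12&\frac12&\frac12&\frac{n+2}{2n}&\frac{n-1}{2n}\\[4pt]
\gamma/\lambda&\frac12&\frac12&\frac n{2n+2}&\frac{n-2}{2n}&\frac12
\end{array}
\]
In each case $\mu\geq\lambda/2-\kappa$ and $\gamma\geq(\lambda-\kappa)/2$. Since $0\leq R_N\leq\kappa$ and $\tr R_N=\lambda$, formula (\ref{simple}) gives $(\lambda-\gamma+\kappa)x\geq\lambda(\mu-\kappa)$. Hence
\[
x\geq\lambda\,\frac{\lambda-4\kappa}{\lambda+3\kappa}\geq\lambda-7\kappa.\qedhere
\]
\end{proof}

\subsection{Real and quaternionic Grassmannians}

Let $M$ be the Grassmannian of $p$-planes in $\mathbb F^{p+q}$, where $p\leq q$. Here either $\mathbb F=\R$, $p\geq3$ and the planes are oriented, or $\mathbb F=\mathbb H$. Put $d=\dim_\R\mathbb F$. We identify $T$ with the $p\times q$ matrices over $\mathbb F$, with $\langle X,Y\rangle=\operatorname{Re}\tr X^*Y$. Then
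\[
K(X,Y)=\tfrac12|XY^*-YX^*|^2+\tfrac12|X^*Y-Y^*X|^2 .
\]
We have $\mathfrak k=\h_1\oplus\h_2$, where $\h_1$ and $\h_2$ consist of the left and right multiplications by skew-Hermitian matrices. The eigenvalues of $\mathcal R$ on them are $\mu_1=dq$ and $\mu_2=dp$. The value of $\kappa$ and the constants in (\ref{casimir}) are
\[
(\kappa,c_1,c_2)=(2,\,p-1,\,q-1)\ \text{ for }\R,\qquad(4,\,4p+2,\,4q+2)\ \text{ for }\mathbb H .
\]
In both cases $\lambda=c_1+c_2$, $\mu_1\geq c_2-\kappa/2$ and $\mu_2\geq c_1-\kappa/2$. The two ideals can have very different sizes, so we use them separately.

\begin{proposition}\label{grass}
In these Grassmannians, $x\geq\lambda-16\kappa$.
\end{proposition}

\begin{proof}
Corollary \ref{first} gives $x\geq\lambda-c_1-3\kappa/2$. So we may assume that $c_1>14\kappa$. We may also assume that $x\leq\lambda$, and then $x\leq2c_2$. Put $D_i=\frac1{2c_i}\av\sum_{\h_i}|C_a|^2$. By (\ref{main}),
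\begin{equation}\label{upper}
D_1\leq x-c_2+\tfrac32\kappa,\qquad D_2\leq x-c_1+\tfrac32\kappa .
\end{equation}
As a representation of $\h_i$, the space $T$ is a sum of copies of the standard one. So (\ref{table}) shows that
\begin{equation}\label{poincare}
\tfrac12\sum_{\h_i}|[E_a,S]|^2\geq(c_i-\kappa/2)|S|^2
\end{equation}
whenever $S$ is orthogonal to the endomorphisms commuting with $\h_i$.

Let $\Pi$ be the orthogonal projection onto the endomorphisms commuting with $\h_2$, and put $y=\av|\Pi A|^2$. Apply (\ref{poincare}) to $A-\Pi A$ and use (\ref{casimir}) and (\ref{comm}). This gives $c_2D_2\geq(c_2-\kappa/2)(x-y)-\kappa x$, and so $D_2\geq x-y-3\kappa$. Comparing with (\ref{upper}),
\begin{equation}\label{ybound}
y\geq c_1-\tfrac92\kappa .
\end{equation}

We now bound $D_1$ from below in terms of $y$. A symmetric endomorphism $L$ commuting with $\h_2$ is left multiplication by a Hermitian matrix. Each of its eigenvalues has multiplicity at least $dq$, so its operator norm is at most $|L|/\sqrt{dq}$. By duality,
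\[
|\Pi(N\otimes Y+Y\otimes N)|\leq2|Y|/\sqrt{dq}\qquad\text{for all }Y\in T.
\]
For $E_a\in\h_1$, formula (\ref{comm}) gives
\[
[E_a,\Pi A]=\Pi C_a-\Pi(N\otimes A\xi_a+A\xi_a\otimes N).
\]
The $\h_1$-invariant part of $\Pi A$ is symmetric, traceless and commutes with $\mathfrak k$, so it is zero. Hence (\ref{poincare}) with $i=1$ applies to $\Pi A$. By Minkowski's inequality and (\ref{casimir}),
\[
\Big(1-\frac\kappa{2c_1}\Big)^{1/2}y^{1/2}\leq D_1^{1/2}+\Big(\frac{2\kappa x}{c_1dq}\Big)^{1/2}.
\]
By (\ref{ybound}), the square of the left side is at least $c_1-5\kappa$. On the right we have $x\leq2c_2\leq\frac94dq$, and $D_1\leq\frac98c_1$ by (\ref{upper}). As $\kappa\geq2$, the square of the right side is at most $D_1+\frac92\sqrt\kappa+\frac13\leq D_1+4\kappa$. Thus $D_1\geq c_1-9\kappa$, and (\ref{upper}) gives $x\geq\lambda-\frac{21}2\kappa$.
\end{proof}

\subsection{The general case}

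\begin{theorem}\label{general}
Let $M$ be an irreducible symmetric space of compact type which does not have constant curvature. Let $\lambda$ be its Ricci curvature and $\kappa$ its maximal sectional curvature. Then every closed minimal hypersurface immersed in $M$ satisfies
\[
\av|A|^2\geq\lambda-16\kappa .
\]
\end{theorem}

\begin{proof}
We may assume that $\lambda>16\kappa$, and we go through Cartan's list. If $M$ is Hermitian, then $\mathcal R(J)=\lambda J$, and Corollary \ref{first} gives $x\geq\lambda-\kappa$. The other classical spaces are those of Proposition \ref{groups}, where $\lambda>16\kappa$ forces $n\geq9$, and those of Proposition \ref{grass}.

The exceptional spaces satisfy $\lambda\leq15\kappa$, apart from the groups $E_7$ and $E_8$, for which $\lambda/\kappa$ is $18$ and $30$. In these two groups $\mu=\lambda/2$, and Corollary \ref{first} gives $x\geq\lambda/2-\kappa\geq\lambda-16\kappa$.
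\end{proof}

\section{\label{sharp}The exact gap in the Cayley plane and in the orthogonal groups}

In this section we estimate the left side of (\ref{simple}) without loss.

\subsection{The gap in the Cayley plane}

Normalize the Cayley plane so that its sectional curvature lies in $[1,4]$. Its holonomy algebra $\mathfrak{spin}(9)$ has the following description \cite{Fr}. There are nine anticommuting symmetric involutions $I_0,\dots,I_8$ of $T=\R^{16}$ such that $\sum_jI_j\otimes I_j$ is parallel, and the $E_a$ are the $36$ products $I_jI_l$ with $j<l$. Thus $\mu=8$ and $\lambda=36$. The traceless symmetric endomorphisms have an orthogonal basis formed by the $I_j$ and the $126$ products of four distinct $I_j$.

Since $Spin(9)$ is transitive on unit vectors, at a given point we may assume that $I_0N=N$. Write $T=\R N\oplus\mathcal V\oplus\mathcal H$, where $\R N\oplus\mathcal V$ and $\mathcal H$ are the $+1$ and $-1$ eigenspaces of $I_0$. Then $\dim\mathcal V=7$, and $I_1N,\dots,I_8N$ is an orthonormal basis of $\mathcal H$. The operator $R_N$ equals $4$ on $\mathcal V$ and $1$ on $\mathcal H$.

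\begin{theorem}\label{cayley}
Every closed connected minimal hypersurface $\Sigma$ immersed in the Cayley plane satisfies $\av|A|^2\geq8$. Equality holds if and only if $\Sigma$ is a geodesic sphere of radius $\arctan\sqrt{15/7}$.
\end{theorem}

\begin{proof}
The right side of (\ref{simple}) is $288-120=168$. Each $I_j$ anticommutes with $8$ of the $E_a$, and each product of four anticommutes with $20$ of them. They commute with the remaining $E_a$. So $\frac12\sum_a|[E_a,S]|^2$ equals $16|S|^2$ on the span of the former and $40|S|^2$ on the span of the latter. The function averaged on the left side of (\ref{simple}) is therefore
\[
\Phi=\tfrac32\sum_{j=0}^8(\tr AI_j)^2-4|A|^2+\tr(R_NA^2).
\]

Let $P:\mathcal V\to\mathcal V$, $Q:\mathcal H\to\mathcal H$ and $W:\mathcal V\to\mathcal H$ be the blocks of $A$, and put $t=\tr P=-\tr Q$. Then $\tr AI_0=2t$, and $\tr AI_j=2\langle W,I_j|_{\mathcal V}\rangle$ for $j\geq1$. The eight maps $I_j|_{\mathcal V}$ are mutually orthogonal and have squared norm $7$. Hence $\sum_{j\geq1}(\tr AI_j)^2\leq28|W|^2$, and $\Phi\leq6t^2+39|W|^2-3|Q|^2$. If $P^\circ$ and $Q^\circ$ denote the traceless parts, this reads
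\[
21|A|^2-\Phi\geq21|P^\circ|^2+24|Q^\circ|^2+3|W|^2 .
\]
So $\av|A|^2\geq168/21=8$.

Suppose that equality holds. Then $A$ acts on $\mathcal V$ and $\mathcal H$ as multiplication by functions $a$ and $b$, with $7a+8b=0$. Along $\Sigma$, the projection onto $\mathcal V$ is $\frac12(1+I)-N\otimes N$, where $I=\sum_j\langle I_jN,N\rangle I_j$. Take $X=I_1N$, $Y=I_2N$ and $v=I_1I_2N\in\mathcal V$. Then $\overline\nabla_XI=2bI_1$ and $\overline\nabla_YI=2bI_2$, and the Codazzi equation gives
\[
R(X,Y,v,N)=\langle(\nabla_XA)Y-(\nabla_YA)X,v\rangle=2(a-b)b .
\]
The same computation applies to a geodesic sphere of radius $r$ through the same point and with outer normal $N$. For that sphere $a=2\cot2r$ and $b=\cot r$, so the left side equals $-2$.

Therefore $(a-b)b=-1$ on $\Sigma$, and $b^2=7/15$. Choose $N$ so that $b>0$. Then $b=\cot r$ and $a=2\cot2r$, where $r=\arctan\sqrt{15/7}$. By the Jacobi equation, the map $\exp(-rN)$ has zero differential on $\Sigma$. Hence $\Sigma$ covers a geodesic sphere of radius $r$, which is simply connected. Conversely, this sphere is minimal and has $|A|^2=7a^2+8b^2=8$.
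\end{proof}

\subsection{The gap in $SO(n)$}

Give $SO(n)$ the bi-invariant metric $\langle X,Y\rangle=\frac12\tr X^tY$, and identify its tangent spaces with $\mathfrak{so}(n)=\Lambda^2\R^n$ by left translation. We write $u\wedge w=wu^t-uw^t$. The unit normal becomes the Gauss map $\nu:\Sigma\to\mathfrak{so}(n)$, defined up to sign, and
\begin{equation}\label{gauss}
AX=d\nu(X)+\tfrac12[X,\nu]\qquad\text{for }X\text{ tangent to }\Sigma.
\end{equation}
We can take $E_a=\frac12\ad X_a$, where $\{X_a\}$ is an orthonormal basis. Then $\lambda=(n-2)/2$, $\mu=(n-2)/4$ and $4R_N=-(\ad\nu)^2$. Put
\[
\Gamma=4R_N-1 .
\]

Choose a unitary basis $\{u_\alpha\}$ of $\mathbb C^n$ with $\nu u_\alpha=iy_\alpha u_\alpha$. We can arrange that $\overline{u_\alpha}=u_{\alpha'}$ for an involution $\alpha\mapsto\alpha'$ with at most one fixed point. Then $y_{\alpha'}=-y_\alpha$ and $\sum y_\alpha^2=2$, so $y_\alpha^2+y_\beta^2\leq1$ whenever $\beta\neq\alpha,\alpha'$. The eigenvalue of $\Gamma$ on $u_\alpha\wedge u_\beta$ is
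\[
\gamma_{\alpha\beta}=(y_\alpha+y_\beta)^2-1\in[-1,1].
\]
For a real symmetric matrix $B$, define $S_BX=BX+XB$. Equivalently, $S_B(u\wedge w)=Bu\wedge w+u\wedge Bw$.

\begin{lemma}\label{algebra}
If $n\geq12$, then $\tr\big((\Gamma+\frac13\Gamma^2)S_B^2\big)\leq0$ for every real symmetric $B$.
\end{lemma}

\begin{proof}
Put $\phi(t)=t+t^2/3$ and $\phi_{\alpha\beta}=\phi(\gamma_{\alpha\beta})$. Let $(b_{\alpha\beta})$ be the Hermitian matrix of $B$ in the basis $\{u_\alpha\}$. Its diagonal entries satisfy $b_{\alpha\alpha}=b_{\alpha'\alpha'}$. The trace in question equals
\begin{equation}\label{twosums}
\sum_{\alpha<\beta}(b_{\alpha\alpha}+b_{\beta\beta})^2\phi_{\alpha\beta}
+\sum_{\alpha<\delta}|b_{\alpha\delta}|^2\sum_{\beta\neq\alpha,\delta}(\phi_{\alpha\beta}+\phi_{\delta\beta}).
\end{equation}

Consider the first sum. Number the pairs $\{\alpha,\alpha'\}$ with $\alpha\neq\alpha'$ by an index $j$, and put $b_j=b_{\alpha\alpha}$ and $s_j=y_\alpha^2$. Then $\sum s_j=1$. The terms with $\beta=\alpha'$ contribute $-\frac83\sum b_j^2$. Since $\phi\leq0$ on $[-1,0]$, the terms containing a fixed index are nonpositive. The remaining terms contribute
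\[
\sum_{j<l}4(b_j+b_l)^2\Big(\phi(s_j+s_l-1)+\tfrac43s_js_l\Big)
\leq\tfrac{32}3\sum_jb_j^2s_j(1-s_j)\leq\tfrac83\sum_jb_j^2 .
\]
So the first sum in (\ref{twosums}) is nonpositive.

We now show that each inner sum in (\ref{twosums}) is nonpositive. From $\sum y_\beta=0$ and $\sum y_\beta^2=2$ we get
\begin{equation}\label{linear}
\sum_{\beta\neq\alpha,\delta}(\gamma_{\alpha\beta}+\gamma_{\delta\beta})=(n-6)(y_\alpha^2+y_\delta^2)-4y_\alpha y_\delta-2(n-4).
\end{equation}
If $\delta\neq\alpha'$, this is at most $-(n-4)$, while the quadratic terms of $\phi$ contribute at most $\frac23(n-2)<n-4$. If $\delta=\alpha'$, put $t=1-y_\alpha^2$, so that (\ref{linear}) equals $-2(n-4)t$. The numbers $y_\beta$ with $\beta\neq\alpha,\alpha'$ are symmetric about zero, and they satisfy $\sum y_\beta^2=2t$ and $\sum y_\beta^4\leq2t^2$. Hence
\[
\sum_{\beta\neq\alpha,\alpha'}\gamma_{\alpha\beta}^2=\sum_{\beta\neq\alpha,\alpha'}(y_\beta^2+2y_\alpha y_\beta-t)^2\leq(n-4)t^2+8t(1-t)\leq(n-4)t .
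\]
The same holds for $\alpha'$, so the quadratic terms contribute at most $\frac23(n-4)t$.
\end{proof}

For unit vectors $u,v\in\R^n$ let $\Sigma_{u,v}=\{g\in SO(n):\langle u,gv\rangle=0\}$. These are the translates of the connected hypersurface $g_{11}=0$.

\begin{theorem}\label{orth}
Let $n\geq12$. Every closed connected minimal hypersurface $\Sigma$ immersed in $SO(n)$ satisfies
\[
\av|A|^2\geq\lambda=\frac{n-2}2 .
\]
Equality holds if and only if $\Sigma$ covers one of the hypersurfaces $\Sigma_{u,v}$.
\end{theorem}

\begin{proof}
We have
\[
16\tr R_N^2=\sum_{\alpha<\beta}(y_\alpha+y_\beta)^4=(n-8)\sum_\alpha y_\alpha^4+12\leq2n-4,
\]
with equality exactly when the matrix $\nu$ has rank two. So four times the right side of (\ref{simple}) is at least $(n-2)(n-3)/2$.

The traceless symmetric endomorphisms of $\Lambda^2\R^n$ split orthogonally into three irreducible parts \cite{Be}: the $S_B$ with $\tr B=0$, the $4$-forms and the Weyl tensors. In the normalization of (\ref{table}), their Casimir eigenvalues are $2n$, $4n-16$ and $4n-4$. Write $A=S_B+A'$, with $A'$ in the sum of the last two parts. Then $2\sum_a|[E_a,A]|^2\geq n|A|^2+(n-8)|A'|^2$, and (\ref{simple}) gives
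\begin{equation}\label{so}
\av\Big((n-3)|A|^2+\tr(\Gamma A^2)-(n-8)|A'|^2\Big)\geq\frac{(n-2)(n-3)}2 .
\end{equation}
Since $\Gamma\leq1$,
\begin{align*}
\tr(\Gamma A^2)&\leq\tr(\Gamma S_B^2)+2\langle\Gamma S_B,A'\rangle+|A'|^2\\
&=\tr\big((\Gamma+\tfrac13\Gamma^2)S_B^2\big)-3\big|A'-\tfrac13\Gamma S_B\big|^2+4|A'|^2 .
\end{align*}
By Lemma \ref{algebra} this is at most $(n-8)|A'|^2$. The inequality of the theorem now follows from (\ref{so}).

Suppose that equality holds. Then, at every point, $\nu$ has rank two, the trace in Lemma \ref{algebra} vanishes, and $A'=\frac13\Gamma S_B$. Let $P\subset\R^n$ be the plane of $\nu$. The operator $\Gamma$ is $-1$ on $\Lambda^2P\oplus\Lambda^2P^\perp$ and zero on the orthogonal complement. So the trace equals $-\frac23|\Gamma S_B|^2$, and we conclude that $\Gamma S_B=0$ and $A=S_B$. In particular $Bw\wedge w'+w\wedge Bw'=0$ for all $w,w'\in P^\perp$. As $\dim P^\perp\geq3$, this forces $B=0$ on $P^\perp$.

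The open set where $B\neq0$ is not empty. Near any of its points we can choose a smooth orthonormal basis $e,f$ of $P$ such that $\nu=e\wedge f$ and $B=\tau(ef^t+fe^t)$. If $X$ is tangent to $\Sigma$, then $Xe$ and $Xf$ lie in $P^\perp$, and
\begin{equation}\label{sb}
S_BX=\tau(e\wedge Xf-Xe\wedge f),\qquad[X,\nu]=Xe\wedge f+e\wedge Xf .
\end{equation}
Let $\omega=g^{-1}dg$, and consider the $P^\perp$-valued $1$-forms $\eta=\omega e$ and $\zeta=\omega f$ on $\Sigma$. By (\ref{gauss}) and (\ref{sb}), there is a real $1$-form $\vartheta$ such that
\begin{equation}\label{frame}
de=-(\tau+\tfrac12)\eta+\vartheta f,\qquad df=(\tau-\tfrac12)\zeta-\vartheta e .
\end{equation}
From $d\omega=-\omega\wedge\omega$ we obtain $d\eta=(\tau-\frac12)\omega\wedge\eta+\vartheta\wedge\zeta$. In an orthonormal basis of $P^\perp$, the equation $d(de)=0$ then gives, for each $j$,
\[
d\tau\wedge\eta_j+(\tau^2-\tfrac14)\sum_l\omega_{jl}\wedge\eta_l+2\tau\,\vartheta\wedge\zeta_j=0 .
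\]
The forms $\eta_j$, $\zeta_j$ and $\omega_{jl}$ with $j<l$ are a coframe of $\Sigma$. The coefficient of $\omega_{jl}\wedge\eta_l$ shows that $\tau^2=1/4$. It follows that $\vartheta\wedge\zeta_j=0$ for all $j$, so $\vartheta=0$. Moreover $|B|^2=1/2$ wherever $B\neq0$, so by connectedness $B$ vanishes nowhere.

Replacing $(e,f)$ by $(f,-e)$ if necessary, we have $\tau=1/2$. Then (\ref{frame}) says that $u=ge$ and $v=f$ are locally constant, and $\langle u,gv\rangle=0$. So $\Sigma$ lies locally in some $\Sigma_{u,v}$. Two of these closed connected analytic hypersurfaces coincide if they share an open piece. Hence $\Sigma$ covers a single one.

Conversely, on $\Sigma_{u,v}$ we have $\nu=e\wedge f$ with $e=g^{-1}u$ and $f=v$. Then (\ref{gauss}) and (\ref{sb}) give $A=S_B$ with $\tau=1/2$. So $\tr A=0$ and $|A|^2=(n-2)|B|^2=(n-2)/2$.
\end{proof}

Testing with a constant function, the lowest eigenvalue $\Lambda_1$ of the Jacobi operator $-\Delta-|A|^2-\lambda$ is at most $-\lambda-\av|A|^2$, with equality when $|A|$ is constant. We therefore obtain:

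\begin{corollary}\label{jacobi}
Let $\Sigma$ be two-sided. In the setting of Theorem \ref{general}, $\Lambda_1\leq-2\lambda+16\kappa$. In the Cayley plane $\Lambda_1\leq-44$, and in $SO(n)$ with $n\geq12$ we have $\Lambda_1\leq-(n-2)$. In the last two cases equality holds exactly for the hypersurfaces of Theorems \ref{cayley} and \ref{orth}.
\end{corollary}

\noindent\textbf{Remark.} The equator shows that spaces of constant curvature must be excluded from Theorem \ref{general}. By Theorem \ref{orth}, the coefficient of $\lambda$ cannot be increased, whatever constant replaces $16$. The constant $16$ itself is probably not optimal, although Theorem \ref{cayley} shows that it cannot be lowered below $7$. We do not know the best universal constant, nor the least $n$ from which Theorem \ref{orth} holds.

\end{document}
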